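# Twin-Width for All Biclique-Free String Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A string graph is the intersection graph of a family of curves in the plane. We prove that string graphs with no $K_{t,t}$ subgraph have twin-width bounded by a function of $t$. This was known for straight segments [BCKKLT, IPEC '22] and for string graphs of bounded degree. We make no assumption on the shape of the curves, on the degrees, or on the number of crossings. Thus, for intersection graphs of path-connected planar objects of any kind, unbounded twin-width requires large bicliques.

The proof constructs a spanning tree of the arrangement of curves in which no large family of disjoint subtrees crosses a large bundle of curves.

## 1 Introduction

Testing whether a graph satisfies a given first-order (FO) sentence is $\mathsf{AW}[*]$-hard in general. Dreier, Mählmann, and Toruńczyk [5] recently identified the hereditary classes on which it is fixed-parameter tractable (FPT). Assuming $\mathsf{FPT}\neq\mathsf{AW}[*]$, these are the *monadically dependent* classes, those in which FO logic cannot encode all graphs. Bounded *twin-width* [4] is a stronger and more structural property. It implies monadic dependence, but it also provides a well-behaved ordering of the vertices and forces the class to be small [2]. Even very sparse classes, such as cubic graphs, can fail to have it [2].

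Which geometric graphs have bounded twin-width? Bonnet, Chakraborty, Kim, Köhler, Lopes, and Thomassé [1] call a class *delineated* when bounded twin-width and monadic dependence coincide on its hereditary subclasses. Interval graphs [1] and circle graphs [10] are delineated. Geniet, Kim, and Meijer [8] added circular arc graphs and non-degenerate axis-parallel unit segment graphs. They also showed that the property is very sensitive to the shapes: it is lost once segment lengths may range over $[1,1+\epsilon]$. Their counterexample contains arbitrarily large bicliques. We prove that this is unavoidable, whatever the shapes.

A *string graph* is an intersection graph of finitely many curves, or equivalently of path-connected sets, in the plane. A graph is *$K_{t,t}$-free* if it has no $K_{t,t}$ subgraph, induced or not.

**Theorem 1.** *For every $t$, the class of $K_{t,t}$-free string graphs has bounded twin-width.*

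The closest earlier result is the case of straight segments, one of the main theorems of [1]. Its proof transduces the graph from a planar structure. Planar graphs and bounded-degree string graphs were also known to have bounded twin-width (see [1, 4]). Karol [11] proved a product structure theorem for bounded-degree string graphs. He noted that it fails under the weaker assumption of bounded degeneracy, and asked for a structural description in that setting. For string graphs, bounded degeneracy is equivalent to excluding a biclique [7], so this is exactly the setting of Theorem 1.

The hypothesis cannot be replaced by excluding a triangle or an induced biclique. Indeed, triangle-free segment graphs and interval graphs both have unbounded twin-width [2].

For classes closed under subgraphs, Theorem 1 gives a form of delineation that holds for all shapes at once.

**Corollary 2.** *Let $\mathcal C$ be any class of string graphs, and $\mathcal D$ the class of their subgraphs. Assuming $\mathsf{FPT}\neq\mathsf{AW}[*]$ for the last item, the following are equivalent:*

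1. *$\mathcal C$ is $K_{t,t}$-free for some $t$,*
2. *$\mathcal D$ has bounded twin-width,*
3. *$\mathcal D$ is monadically dependent,*
4. *FO model checking in $\mathcal D$ is FPT.*

Item 2 is the new one; the equivalence of the others follows from known results on sparsity. We derive Theorem 1 from a purely geometric statement.

**Theorem 3.** *For every $t$ there is a $k$ with the following property. Consider closed curves in general position whose intersection graph is connected and $K_{t,t}$-free. Then the plane graph formed by these curves has a spanning tree in which no $k$ pairwise disjoint subtrees all meet the same $k$ curves.*

#### Overview of the proof of Theorem 1

Given the tree of Theorem 3, we order the curves along a depth-first traversal. A short sparsity argument shows that this ordering witnesses bounded twin-width. Spanning trees are used in a similar way for minor-free graphs in [3, 4]. The difficulty lies in constructing the tree.

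Picture many disjoint curves running horizontally, called rows, crossed by many disjoint vertical paths, called columns. We call this a *mesh*. We need a tree that contains the columns of no large mesh. It is enough that the tree contain two disjoint horizontal paths in every large mesh, since these would close a cycle with two columns.

For segments, one could cut each segment at the few points where it meets an earlier segment in a degeneracy ordering, and extend the pieces to a tree. Curves, however, may be forced to cross exponentially often [12], and two things go wrong.

- A single curve may zigzag across a bundle of other curves, so the tree must not follow it. The natural shortcut runs along a curve of the bundle. That curve may zigzag across another bundle, and so on, to unbounded depth.
- Neighbouring rows may cross each other again and again, as in a piece of knitting. Cutting them then leaves only short pieces.

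Section 3 solves the first problem. It surrounds each curve by a cycle, its *hull*, which does not zigzag. The hull is obtained by adding all shortcuts that are flanked by many other curves, except those which wrap around a base point. Hulls of nested curves could still pile up in one place. Section 4 prevents this, and assembles the hulls into a sparse family of trees. Section 5 solves the second problem by making these trees disjoint in a bounded number of rounds, while keeping a long horizontal path in every mesh.

#### Open problems

Our constants come from repeated use of Ramsey's theorem. We do not know whether a polynomial bound in $t$ holds, and we give no efficient algorithm for finding the ordering.

The proof relies on the Jordan curve theorem. We ask whether Theorem 1 extends to curves on a fixed surface, to region intersection graphs over minor-free graphs [13], or to all $K_{t,t}$-free graphs excluding an induced minor. Karol's question of whether sparse string graphs have bounded queue number [11] asks for a further strengthening.

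## 2 Preliminaries

### 2.1 Twin-width and sparsity

The *twin-width* of a graph is the least $d$ for which its vertex set can be merged from singletons into one part, two parts at a time, so that each part is always fully adjacent or fully non-adjacent to all but at most $d$ other parts.

A *$k$-grid* in a 0–1 matrix is a partition of the rows into $k$ intervals and of the columns into $k$ intervals, such that each of the $k^2$ zones contains a 1.

**Theorem 4** ([4]). *If a graph has a vertex ordering whose adjacency matrix has no $k$-grid, then its twin-width is bounded by a function of $k$.*

The intersection graph of any finite family of connected subgraphs of a planar graph is a string graph [13]. In an ordered graph, $u$ is *weakly $\rho$-reachable* from $v$ if $u$ is the earliest vertex on some path from $v$ to $u$ of length at most $\rho$.

Biclique-free string graphs have strongly sublinear separators [7], and hence bounded expansion [6]. We use this in the following form, where the second item is due to Zhu [14].

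**Theorem 5** ([6, 7, 14]). *For every $k$ there is a $D$ such that every $K_{k,k}$-free string graph $G$ satisfies the following.*

1. *Any graph obtained from a subgraph of $G$ by contracting disjoint vertex sets of radius at most 1 is $D$-degenerate.*
2. *$G$ has an ordering in which at most $D$ vertices are weakly 4-reachable from each vertex.*

### 2.2 Strings and stars

Fix $t\ge2$ and a connected $K_{t,t}$-free string graph $G$. Unless stated otherwise, *constants* depend only on $t$.

We represent $G$ by polygonal Jordan curves, called *strings*, in general position. This means that two strings meet in finitely many points, at which they cross, and no three share a point. To obtain this representation, take one by simple arcs in general position and replace each arc by the boundary of a thin neighbourhood.

The union of the strings is a connected plane graph $H$ of maximum degree at most 4, whose vertices are the crossings and the corners. We identify subgraphs of $H$ with subsets of the plane.

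**Fact 6.** *Let $A,A'$ be disjoint connected subgraphs of $H$, and $W$ a bounded face of $A$. If $A'$ meets $W$, then $A'$ and all its bounded faces lie in $W$. If $W$ meets a bounded face $W'$ of $A'$, then $A'\subseteq W$ or $A\subseteq W'$.*

*Proof.* The first statement holds because the complement of $W$ is connected and unbounded. For the second, if $A'\not\subseteq W$, then the connected set $A\cup W$ avoids $A'$, so it lies in $W'$. ∎

Fix an ordering of the strings as in Theorem 5(2), and call the bound $c$. Colour the strings greedily with $c$ colours, so that two distinct strings have different colours whenever one is weakly 4-reachable from the other.

The *star* $Y_x$ of a string $x$ is the union of $x$ and all later strings that meet $x$. The *solid* $\widehat Y_x$ is the union of $Y_x$ and its bounded faces. We say that $y$ *encloses* $x$ if they have the same colour and $\widehat Y_x$ lies in a bounded face of $Y_y$.

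**Lemma 7.** *Let $x,y$ be distinct strings of the same colour.*

1. *At most $c$ strings earlier than $x$ meet $Y_x$.*
2. *A string that meets both $Y_x$ and $Y_y$ is earlier than both $x$ and $y$.*
3. *The stars $Y_x,Y_y$ are disjoint. Either the solids are disjoint too, or one of $x,y$ encloses the other.*

*Proof.* The strings in item 1 are weakly 2-reachable from $x$. A counterexample to item 2 gives a path of length at most 4 between $x$ and $y$ whose earliest vertex is $x$ or $y$. For item 3, a common point of the stars would lie on a string of $Y_x$, contradicting item 2. The rest follows from Fact 6. ∎

### 2.3 Meshes

**Definition 8.** An *$(n,m)$-mesh*, for $n\ge2$, is a closed disc $Q$ in the plane whose boundary is split into four sides, together with:

- $n$ *rows*, which are arcs in $Q$ from the left side to the right side, lying on $n$ pairwise disjoint strings. The first and last rows are the bottom and top sides.
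- $m$ *columns*, which are pairwise disjoint paths of $H$ in $Q$ from the bottom to the top, avoiding the left and right sides.

Apart from the first and last rows, these arcs meet the boundary of $Q$ only at their endpoints.

Rows and columns may cross many times and may share edges. Nevertheless, a connected subset of $Q$ that meets two rows meets all the rows between them, and likewise for columns.

We fix a continuous *height* function $Q\to[1,n]$ which equals $i$ exactly on the $i$th row. A *box* is the set of points of $Q$ lying weakly between two given rows and weakly between two given columns. A box need not be connected, but its boundary lies on these four arcs. We say that a mesh meets or avoids a set if $Q$ does.

We use two operations on meshes.

- *Restriction.* We may keep any subset of at least two rows, shrinking $Q$ and the columns accordingly. We may also change the columns. Suppose that $nm'$ disjoint paths of $H$ lie in $Q$, avoid its left and right sides, and each meet $n'$ rows. Then $m'$ of them meet the same $n'$ consecutive rows, so they contain the columns of an $(n',m')$-mesh.
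- *Cutting.* We may keep the part of $Q$ between two columns, which become its sides, and shorten the rows. If a connected set avoids all rows and columns, it meets at most one of two disjoint meshes cut out in this way. So we can make $Q$ avoid that set at the cost of about half the columns.

**Lemma 9.** *For all $n,m$ there is an $N$ such that the following holds. If $m+2$ pairwise disjoint subtrees of $H$ all meet the same $N$ pairwise disjoint strings, then there is an $(n,m)$-mesh with rows on these strings and columns in $m$ distinct such trees.*

*Proof.* On each string take a minimal arc meeting all the trees. Its endpoints lie on two different trees, which the arc meets nowhere else. For large $N$, the same two trees occur for $(m+2)n$ of the arcs.

The complement of these two trees in the sphere is an open annulus. Identify it with $S^1\times\mathbb R$ so that the interiors of our $(m+2)n$ arcs are lines $\{\theta\}\times\mathbb R$. Split these lines into $m+2$ groups of $n$ consecutive lines. Each group spans a sector.

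Each of the other $m$ trees meets all the lines. Its lift to the universal cover therefore meets $(m+2)n$ consecutive lifted lines, so the tree contains a path across every sector except possibly one. Hence some sector is crossed by all $m$ trees and does not contain the point at infinity. Truncating it at both ends gives the mesh. ∎

**Lemma 10.** *Let $\mathcal P$ be a family of pairwise disjoint subtrees of $H$ such that no $(n,m)$-mesh has all its columns in members of $\mathcal P$. Then, for some $k,D$ depending only on $t,n,m$:*

1. *the intersection graph of $\mathcal P$ together with the strings is $K_{k,k}$-free, and*
2. *the bipartite intersection graph between $\mathcal P$ and the stars is $D$-degenerate.*

*Proof.* One side of a $K_{k,k}$ consists of strings only, and $k/c$ of them are pairwise disjoint. The other side contains fewer than $t$ strings. For large $k$, Lemma 9 gives a forbidden mesh, which proves item 1. By Lemma 7(3), the stars of one colour correspond to disjoint vertex sets of radius at most 1. Item 2 follows by applying Theorem 5(1) to each colour. ∎

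## 3 Straightening One String

In this section, we surround a string by a cycle that does not zigzag. For later use, the cycle must also keep away from a given obstacle $O$.

**Theorem 11.** *There are constants $n_1,m_1$ such that the following holds. Let $r$ be a string, and let $O$ be empty or a connected subgraph of $H$. Then $H$ has a cycle $\kappa=\kappa(r,O)$, called the hull, such that:*

1. *$\kappa\subseteq\widehat Y_r$, and $r$ lies in the closed disc bounded by $\kappa$;*
2. *$\kappa\cap O\subseteq r$, and no face of $Y_r$ meets both $\kappa$ and $O$;*
3. *every $(n_1,m_1)$-mesh with all its columns in $\kappa$ meets both $r$ and $O$.*

In particular, when $O$ is empty there is no such mesh. We fix $r$ and $O$ throughout the section, and put $s=2t(c+2)+1$.

### 3.1 Bands

A *band* $S$ is given by a mesh, two consecutive columns that lie on a common string, and $2s+1$ consecutive rows. We use the following terminology.

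- The two columns are the *ends* of $S$.
- The string carrying the middle row $\rho$ is the *core*. The strings carrying the other $2s$ rows are the *guards*, with $s$ on each side.
- $B(S)$ is the box bounded by the ends and the two outermost of these rows.
- $C(S)=\rho\cap B(S)$, and the *frame* $F(S)$ is the union of $C(S)$ and the ends.

The string carrying the ends meets all the rows, so it is neither the core nor a guard. Hence each component of $C(S)$ is an arc joining two distinct points of the ends. At least one component joins the two ends, so the frame is connected.

For a guard $g$, take the points lying strictly between the ends and strictly between $\rho$ and the row of $g$, and remove the whole string $g$. A *chamber* of $g$ is a component of this open set whose closure meets $C(S)$. It is a bounded face of the connected graph $F(S)\cup g$.

Every string splits the sphere into two open discs. In each such disc $\Delta$, fix once and for all a *base point* $o(\Delta)\notin H$. For a guard $g$ of $S$, let $\Delta$ be the disc bounded by $g$ that contains the core. It also contains all chambers of $g$.

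The band is *proper* if, for every guard $g$ and every chamber $W$ of $g$, some path in $\Delta\setminus W$ joins $o(\Delta)$ to $\rho$. This condition will prevent distant parts of the construction from surrounding the same place with the same guard.

**Lemma 12.** *Fix a mesh with all its columns on one string, and $2s+1$ consecutive rows. Among any $2s+1$ pairs of consecutive columns, some pair defines a proper band.*

*Proof.* We show that each guard $g$ violates the condition for at most one pair. Let $W,W'$ be chambers of $g$ for different pairs, so that they are disjoint. Follow a polygonal path in $\Delta$ from $o(\Delta)$ to $\rho$. If it enters $W\cup W'$, say $W$ first, then continue inside $W$ until reaching $\rho$. The resulting path avoids $W'$. ∎

**Lemma 13.** *Let $W$ be a chamber of a guard $g$ in a proper band $S$. There is a connected set $\Sigma\subseteq F(S)\cap\Delta$, closed in $\Delta$, which contains $\overline W\cap C(S)$ and meets every connected subset of $\Delta$ containing both $o(\Delta)$ and a point of $W$.*

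*Proof.* Let $L$ be the component of $\Delta\setminus W$ that contains $\rho$. By properness it contains $o(\Delta)$. Since $W$ is connected, so is $\Delta\setminus L$.

Let $\Sigma$ be the boundary of $L$ in $\Delta$. It is the intersection of $L$ and the closure of $\Delta\setminus L$, two closed connected sets covering $\Delta$. As a disc is unicoherent, $\Sigma$ is connected. A point of $L$ outside $\overline W$ is interior to $L$, so $\Sigma\subseteq\partial W\cap\Delta\subseteq F(S)$. The other properties are immediate. ∎

### 3.2 Construction of the hull

We define *nodes* by induction on the position of their core in the ordering. The *root* has core $r$, no ends and no guards, and $C=F=r$.

A proper band $S$, with ends on a string $z$, is a node if its core and guards are later than $z$, and each of its ends lies in $C(P)$ for some node $P$ with core $z$ such that:

- if $P$ is the root, then $B(S)$ avoids $O$;
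- otherwise, $B(S)$ avoids the ends of $P$ and meets at most $2t$ guards of $P$.

Such a $P$ is a *parent* of $S$. The two ends may use different parents.

Let $Z\subseteq H$ be the union of the sets $C(S)$ over all nodes. It arises from the cycle $r$ by repeatedly adding arcs between distinct existing vertices, so it is 2-connected. We define $\kappa$ to be the cycle bounding the unbounded face of $Z$.

A *chain* is a sequence $(S_0,e_0),\dots,(S_k,e_k)$ in which $S_0$ is the root, $e_i$ is a component of $C(S_i)$, and for $i\ge1$ the node $S_{i-1}$ is a parent of $S_i$ and $e_{i-1}$ contains an endpoint of $e_i$. Every component of every $C(S)$ ends some chain. For $i\ge1$, the *room* $X_i$ is the component of $B(S_i)$ containing $e_i$.

**Lemma 14.** *In a chain, for $1\le i<k$, we have $X_{i+1}\subseteq X_i$. Moreover, for all but at most $2t$ strings $u$, every connected subset of $u$ that meets $X_{i+1}$ and avoids the ends of $S_i$ lies in $X_i$.*

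*Proof.* A path that starts on $e_i$, avoids the ends of $S_i$, and leaves $B(S_i)$ meets all $s$ guards on one side. The room $X_{i+1}$ meets $e_i$, avoids these ends, and meets at most $2t<s$ guards. Thus $X_{i+1}\subseteq X_i$.

For the same reason, a string $u$ violating the second statement meets, on one of the two sides, all the guards that $X_{i+1}$ avoids. There are at least $s-2t\ge t$ such guards, and $u$ is not one of them. Since $G$ is $K_{t,t}$-free, each side accounts for fewer than $t$ strings $u$. ∎

It follows that if $S$ is not the root, then $C(S)$ is covered by boxes $B(S_1)$ of children of the root. Such a box avoids $O$ and has its boundary in $Y_r$. It therefore lies in $\widehat Y_r$ and contains every face of $Y_r$ that it meets. This proves items 1 and 2 of Theorem 11.

### 3.3 Columns made of one strand

A *strand* is an arc contained in $C(S)$ for some node $S$. In particular, the ends of a node are strands. A mesh $Q$ is *separated* if its columns are strands and no strand contained in $Q$ meets two columns.

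**Lemma 15.** *There are constants $n_0,m_0$ such that every separated $(n_0,m_0)$-mesh meets both $r$ and $O$.*

*Proof.* Consider a large separated mesh that avoids $r$ or $O$. A string carrying a column meets all the rows, so fewer than $t$ strings carry columns. We may thus assume that all columns lie on one string $z$.

We prove the following for all $n'\ge t$ and $m'$. If the mesh is large enough, it has a restriction which is a separated $(n',m')$-mesh with all its columns on one string earlier than $z$. Applying this $t-1$ times yields $t$ strings that meet the same $t$ rows, a contradiction.

Discard the at most $c$ rows whose strings are earlier than $z$. For each column, choose a node $P$ with the column contained in $C(P)$. Its core is $z$.

Split the columns into blocks, each with $2s+2$ *inner* columns and two more columns on either side. Split the rows into more than $(2s+2)^2$ blocks, each with $2s+1$ *inner* rows and $n'$ more rows on either side. A block of columns and a block of rows span a *large box*. Their inner columns and inner rows span an *inner box*.

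Fix a block of columns. The nodes chosen for its inner columns have at most $(2s+2)^2$ ends and guards in total. We can therefore choose a block of rows whose large box contains none of these objects entirely. If one of the objects meets the inner box, it contains an arc within the large box from the inner box to the boundary of the large box. This arc meets two columns, or else the top $n'$ or the bottom $n'$ rows of the block.

The guards are disjoint from $z$, so they meet no column. Since $G$ is $K_{t,t}$-free, at most $2t$ of them meet the inner box.

Suppose that none of the ends meets the inner box. By Lemma 12, the inner rows and two consecutive inner columns define a proper band $S$. This band is a node. For $z\ne r$ we have just checked the conditions, and for $z=r$ the mesh meets $r$ and hence avoids $O$. But then $C(S)$ contains a strand joining two columns, which is impossible.

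So some end meets the inner box. Ends are strands, so its arc cannot meet two columns, and it meets $n'$ rows. This end lies on a string earlier than $z$.

We obtain such a strand in every block of columns. By restriction, many of them give the columns of a mesh with $n'$ rows, and $m'$ of these lie on a common string. A strand within the new mesh that joined two new columns would meet two old columns. Hence the new mesh is separated. ∎

### 3.4 Arbitrary columns

It remains to handle columns of $\kappa$ that climb through a mesh along many short strands.

*Proof of Theorem 11(3).* Let $\mu$ be a large constant, to be fixed at the end of the proof. Put
$$\delta=5n_0,\qquad a=(c+12)n_0,\qquad n_1=2(a+5\delta+4t\mu),$$
and let $m_1$ be large compared with these. Suppose that an $(n_1,m_1)$-mesh $Q$ has its columns in $\kappa$ and avoids $r$ or $O$.

A *tooth* is a component of $Z\cap\operatorname{int}Q$. The unbounded face of $Z$ runs along one side of each column, so no path in $Z\cap\operatorname{int}Q$ passes from one side of a column to the other. Hence the interiors of about half the columns lie in pairwise distinct teeth, whose closures avoid the left and right sides. We consider only these teeth.

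If $n_1m_0$ of them contained a strand meeting $n_0$ rows, restriction would give a separated mesh contradicting Lemma 15. We discard all such teeth, as well as the tooth containing $r$ if there is one.

In a remaining tooth, the heights along a strand differ by less than $n_0$. Any two points of a frame are linked by at most five strands. Consequently:

> $(\ast)$ If $F(S)$ meets the tooth at a height $b\in[a-\delta,\,n_1/2]$, then $S$ is not the root, and $F(S)$ lies in the tooth at heights strictly between $b-\delta$ and $b+\delta$.

In each tooth take a point of height $n_1/2$, and a chain whose last arc contains it. Walk from this point backwards along the arcs of the chain, and then along $r$, until leaving the tooth. This happens at the top or at the bottom of $Q$. By symmetry, we can keep $\mu$ teeth in which it happens at the bottom.

In each of these teeth, reverse the walk and let $\pi$ be its part after its last visit to row $a$. Thus $\pi$ climbs from height $a$ to height $n_1/2$ inside the tooth, following arcs $e_i$ with consecutive increasing indices. Let $i^-$ be the index at which $\pi$ starts. Each arc gains height less than $n_0$, so $i^-\ge c+2$.

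Suppose that $\pi$ follows $e_i$ at a point of height $b\le n_1/2-2\delta$. By $(\ast)$, the rows with heights in $[b+2\delta,n_1/2]$ avoid $F(S_i)$ and $F(S_{i+1})$. The walk meets them later, so they meet $X_{i+2}$. By Lemma 14, all but $2t$ of them lie in $X_{i+1}$. We use this observation twice.

- There is a row $R'$, with height $b'\in[a+2\delta,\,a+2\delta+2t\mu]$, that lies in the room $X_{i^-+1}$ of every tooth. In each tooth, let $i^+$ be the index at which $\pi$ first reaches $R'$.
- There is a row $R$, with height in $[b'+2\delta,\,b'+2\delta+2t\mu]$, that lies in the room $X_{i^++1}$ of every tooth.

From now on we consider only indices $i\in[i^-,i^+]$. For these, $F(S_i)$ lies in the tooth below $R$, and $R\subseteq X_{i+1}$. Let $\pi_i$ be the part of $\pi$ that ends at its first visit to $R$ and starts at its last visit to $C(S_i)$ before that. Then $\pi_i\subseteq X_{i+1}$.

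**Claim 16.** *The node $S_i$ has a guard $g_i$ that avoids $X_{i+1}$ and $O$, with a chamber $W_i$ that contains $R$ and all of $\pi_i$ except its first point.*

*Proof.* The set $\pi_i\cup R$, without the first point of $\pi_i$, is connected, lies in $B(S_i)$, and avoids $F(S_i)$. So it lies on one side of the middle row of $S_i$. At least $s-2t$ guards $g$ on that side avoid $X_{i+1}$. For each of them, our set lies in a chamber $W$ of $g$.

The row $R$ is joined to infinity outside $F(S_i)$, because it reaches the boundary of $Q$. So $W$ is not a bounded face of $F(S_i)$ alone, and $g$ meets $\overline W\subseteq X_i$. Hence $g$ meets $X_{j+1}$ for $j=1,\dots,c+1$.

The ends of $S_1,\dots,S_{c+1}$ lie on $c+1$ distinct strings earlier than $g$. Thus $g$ avoids the ends of one of these nodes $S_j$. By Lemma 14, with at most $2t(c+1)$ exceptions, $g\subseteq X_j\subseteq X_1$, and then $g$ avoids $O$. Finally, $s-2t>2t(c+1)$. ◁

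Put $J_i=F(S_i)\cup g_i$. Then $W_i$ is the face of the connected graph $J_i$ that contains $R$, and it is bounded.

**Claim 17.** *Guards $g_i$ chosen in different teeth are distinct.*

*Proof.* Suppose that two teeth use the same guard. Both chambers contain $R$, so they lie in the same disc $\Delta$. Let $\Sigma,\Sigma'$ be the sets given by Lemma 13. They lie in the respective teeth, so they are disjoint.

Follow a path in $\Delta$ from $o(\Delta)$ towards $R$ until it first meets $\Sigma\cup\Sigma'$, say in $\Sigma$. This initial part, together with $\Sigma$ and the walk $\pi_i$ of the same tooth, is a connected subset of $\Delta$. It contains $o(\Delta)$ and a point of $R$, and it avoids $\Sigma'$. This contradicts Lemma 13. ◁

**Claim 18.** *For every $\nu$ there is a $\nu'$, depending only on $\nu$ and $t$, with the following property. If two indices are selected in each of $\nu'$ teeth, then there are $\nu$ of these teeth such that selected graphs $J_i$ from different teeth are disjoint.*

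*Proof.* Frames in different teeth are disjoint. By Claim 17 and the degeneracy of $G$, we can keep a constant fraction of the teeth so that selected guards from different teeth are disjoint too.

By Ramsey's theorem, either the claim holds, or we find as many pairwise disjoint selected guards as we wish, all meeting as many selected frames as we wish, with the frames in distinct teeth. Assume the latter.

A frame has a spanning tree in which every path is a union of at most five strands. To get it, keep the ends and one arc joining them, and delete one edge from every other component of $C$. Apply Lemma 9 to these trees and guards, obtaining a mesh with $5n_0$ rows and many columns. Each column contains a strand meeting $n_0$ rows.

Restriction now gives a mesh with $n_0$ rows whose many columns are strands in distinct teeth. It is separated, because a strand that meets one of our frames stays in its tooth. Its rows avoid $O$ by Claim 16. Its columns avoid $O$ because they lie in sets $C(S)$ of nodes other than the root. After cutting, the whole mesh avoids $O$, contradicting Lemma 15. ◁

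We finish by comparing areas. In each tooth, $R'$ is joined to $R$ by a part of $\pi$ that stays between these two rows. This part and both rows lie in $X_{i^-+1}$ and avoid $F(S_{i^-})$. They therefore avoid $J_{i^-}$, and so $R'\subseteq W_{i^-}$.

Apply Claim 18 to the indices $i^-,i^+$. The graph $J_{i^+}$ of any remaining tooth meets $R'$. By Fact 6, it lies together with $W_{i^+}$ inside the chamber $W_{i^-}$ of every other remaining tooth. Let $\alpha$ be the least area of these chambers $W_{i^-}$, and discard a tooth attaining it. In every other tooth, $\operatorname{area}(W_{i^-})\ge\alpha>\operatorname{area}(W_{i^+})$. So there is an index $i$ with
$$\operatorname{area}(W_i)\ge\alpha>\operatorname{area}(W_{i+1}).$$

Apply Claim 18 again, now to the indices $i,i+1$, and keep two teeth. We choose $\mu$ large enough for these two applications. Write $J_i,J_{i+1}$ for the graphs of one tooth and $J'_j,J'_{j+1}$ for those of the other.

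The chambers $W_{i+1}$ and $W'_{j+1}$ both contain $R$. By Fact 6 and symmetry, we may assume $J'_{j+1}\subseteq W_{i+1}$. The graph $J'_j$ meets $J'_{j+1}$ and avoids $J_{i+1}$, so Fact 6 gives $W'_j\subseteq W_{i+1}$. But $\operatorname{area}(W'_j)\ge\alpha>\operatorname{area}(W_{i+1})$, a contradiction. ∎

## 4 From Hulls to a Sparse Family of Trees

This section chooses a hull for every string and groups the hulls into trees. These trees will jointly contain the columns of no large mesh.

### 4.1 Choosing the obstacles

The strings enclosing a given string $x$ are linearly ordered by enclosure. Their number is the *depth* of $x$. Let $\ell$ be a constant, fixed below. A *class* consists of all strings with a given colour and a given depth modulo $\ell$.

In each class $\mathcal A$, we define hulls by increasing depth. For $x\in\mathcal A$, put $O_x=\kappa_y$ if some $y\in\mathcal A$ encloses $x$ and $\kappa_y$ meets $\widehat Y_x$. Otherwise put $O_x=\varnothing$. Then let $\kappa_x=\kappa(x,O_x)$. The next lemma shows that this is unambiguous.

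**Lemma 19.** *For any string $x$ of the same colour as the class $\mathcal A$, at most one $y\in\mathcal A$ encloses $x$ and has $\kappa_y\cap\widehat Y_x\neq\varnothing$.*

*Proof.* We use induction on the depth of $x$. Suppose that $y$ and $y'$ both qualify, with $y$ enclosing $y'$. Then $\kappa_y$ meets $\widehat Y_{y'}$, so $O_{y'}=\kappa_y$ by induction. The face of $Y_{y'}$ containing $\widehat Y_x$ now meets both $\kappa_{y'}$ and $O_{y'}$. This contradicts Theorem 11(2). ∎

Let $A_x$ be obtained from $\kappa_x$ by deleting the vertices of $O_x$. If two hulls in a class meet, then one is the obstacle of the other. Hence the graphs $A_x$ within a class are pairwise disjoint.

**Lemma 20.** *There are constants $n_2>c$ and $m_2$, independent of $\ell$, such that no $(n_2,m_2)$-mesh has all its columns in a single $A_x$.*

*Proof.* Put $n_2=3n_1+c$, and consider such a mesh with many columns. If $O_x$ is empty, Theorem 11(3) applies directly. So let $O_x=\kappa_y$.

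Every row meets $\widehat Y_x$, while $y$ avoids $\widehat Y_x$. A row meeting $y$ therefore meets both $Y_x$ and $Y_y$. By Lemma 7 there are at most $c$ such rows. We keep $3n_1$ other rows, and after cutting, the mesh avoids $y$.

Cut it further into many disjoint $(3n_1,m_1)$-meshes. In each of them, $\kappa_y$ meets the restriction to the middle $n_1$ rows, by Theorem 11(3) applied to $\kappa_x$. Since $\kappa_y$ is connected and avoids the columns, it must leave each small mesh through the top or the bottom. So it contains a path meeting $n_1$ rows in each small mesh.

By restriction, these paths give an $(n_1,m_1)$-mesh that avoids $y$ and has its columns in $\kappa_y$. This contradicts Theorem 11(3) applied to $\kappa_y$. ∎

By Lemmas 20 and 10(2), we can fix $\ell\ge2$ so that:

> $(\ast\ast)$ No $\ell-1$ disjoint paths in a single $A_x$ all meet the same $\ell-1$ stars.

### 4.2 Skeletons

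We build a forest for each class. If $\kappa_x$ avoids $O_x$, we call $x$ a *top*, and take $\kappa_x$ with one edge deleted. Otherwise $O_x=\kappa_y$ for some $y$, and $A_x$ is a disjoint union of paths. We attach each of these paths to $\kappa_y$ by one edge of $\kappa_x$. By Theorem 11(2), the attachment vertex lies on the string $x$. It is thus not on $y$, so it belongs to $A_y$.

The components of these forests, over all classes, are the *skeletons*. By induction on depth, all vertices of $\kappa_x$ lie in one skeleton of its class. Each skeleton has exactly one top, and lies in the solid of that top.

A path in a skeleton is *ascending* if it consists of *segments* $\sigma_1,\sigma_2,\dots$ joined by attachment edges, where $\sigma_k\subseteq A_{x_k}$ and $O_{x_k}=\kappa_{x_{k+1}}$. In such a path:

- everything up to the end of $\sigma_k$ lies in $\widehat Y_{x_k}$, and
- the first vertex of $\sigma_{k+1}$ lies on the string $x_k$.

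Every path in a skeleton is a union of two ascending paths.

**Lemma 21.** *There are constants $n_3,m_3$ such that no $(n_3,m_3)$-mesh has each of its columns in a skeleton.*

*Proof.* Put $n=2n_2+c+1$ and $n_3=2n$. By restriction, it suffices to rule out a mesh with $n$ rows and very many columns, all of which are ascending paths from one class $\mathcal A$.

We start with an observation about any set $\mathcal R$ of rows. Suppose that $\widehat Y_x$ meets more than $c$ rows of $\mathcal R$ but contains none of them. Then all these rows meet $Y_x$, and by Lemma 7(1) one of them lies on a string that is not earlier than $x$. By Lemma 7(2), each row plays this role for at most one $x\in\mathcal A$. So at most $|\mathcal R|$ strings $x\in\mathcal A$ behave in this way.

Suppose first that many columns have a segment meeting $n_2$ rows. Then many of these segments meet the same set $\mathcal R$ of $n_2$ consecutive rows. By Lemma 20, they come from many distinct strings $x$. By the observation, three of the corresponding solids contain a common row of $\mathcal R$. These solids are nested, and all three hulls meet that row. This contradicts Lemma 19 for the innermost one.

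We may therefore assume that every segment meets fewer than $n_2$ rows. In each column, let $k$ be the first index such that $\widehat Y_{x_k}$ meets more than $c$ rows. The segments up to $\sigma_{k+1}$ meet fewer than $n$ rows in total, so $\sigma_{k+2}$ exists. Hence the column contains a vertex of the string $x_{k+1}$.

By the observation, we can keep many columns that either have the same $x_k$, or whose solids $\widehat Y_{x_k}$ contain a common row. Let $x$ be the innermost of their strings $x_k$. All these columns meet $\widehat Y_x$, and each also meets a string of $\mathcal A$ that encloses $x$.

Let $y_1,\dots,y_{\ell-1}$ be the $\ell-1$ innermost strings enclosing $x$, with $y_{\ell-1}$ outermost. None of them is in $\mathcal A$. Each column goes from $\widehat Y_x$ to the outside of $\widehat Y_{y_{\ell-1}}$, so it has a vertex on every star $Y_{y_j}$.

Such a vertex lies in $A_u$ for some $u\in\mathcal A$. Since $\widehat Y_u$ meets $Y_{y_j}$, the string $u$ encloses $y_j$, and therefore encloses $y_{\ell-1}$. By Lemma 19 applied to $y_{\ell-1}$, the string $u$ is the same for all these vertices. An ascending path has at most one segment in $A_u$. So we have found many disjoint paths of $A_u$ meeting the same $\ell-1$ stars, contradicting $(\ast\ast)$. ∎

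**Lemma 22.** *There is a constant $D$ such that, for any family $\mathcal P$ of pairwise disjoint subtrees of skeletons, the bipartite intersection graph between $\mathcal P$ and the skeletons is $D$-degenerate.*

*Proof.* By Lemmas 21 and 10(2), the statement holds with stars in place of skeletons. Distinct skeletons have distinct tops. It is therefore enough to show that, in each class, at most two skeletons meet a given $P\in\mathcal P$ while the stars of their tops avoid $P$.

The solids of these tops all contain $P$, so they are nested. Let $x$ be the innermost top, and consider another of these skeletons. It has a vertex in $P\subseteq\widehat Y_x$. Follow an ascending path from this vertex to the hull of its top, and let $x_k$ be the first string along it that encloses $x$. The previous strings are enclosed by $x$, so the first vertex of $\sigma_k$ lies in $\widehat Y_x$. By Lemma 19, this determines $x_k$, and hence the skeleton. ∎

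## 5 Twin-Width of String Graphs

Skeletons from different classes may still cross. In this section we make them disjoint, and deduce the main results.

### 5.1 Assigning rounds

Two distinct skeletons are *$M$-linked through* a skeleton $\Lambda$ if $\Lambda$ contains $M$ disjoint paths that each meet both of them.

**Lemma 23.** *There are constants $q$ and $M\ge2$, and an assignment of a round in $\{1,\dots,q\}$ to each skeleton, such that distinct skeletons of the same round are disjoint and are not $M$-linked through any skeleton.*

*Proof.* First fix $\Lambda$. We use greedy merging, in the spirit of Guillemot and Marx [9]. Let $\lambda=\max(40D,c\ell)$ and $M=4\lambda+1$.

We maintain a set of *live* skeletons and a partition of $\Lambda$ into subtrees. Each part has at most 4 edges of $\Lambda$ leaving it and meets at most $\lambda$ live skeletons. Initially all skeletons are live and the parts are single vertices.

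If a live skeleton meets at most $\lambda$ parts, we remove it from the live set. Otherwise, suppose that there are $p$ parts, $L\ge1$ live skeletons, and $e$ incidences between them. Lemma 22 gives $\lambda L\le e\le D(p+L)$. Hence $L\le p$ and $e\le2Dp$, so at most $p/10$ parts meet more than $\lambda/2$ live skeletons. Call these parts *heavy*.

The tree of parts has maximum degree at most 4, and more than half of its nodes have degree at most 2. So one such node is neither heavy nor adjacent to a heavy part. We merge it with a neighbour, which preserves the invariants. Eventually all skeletons are removed.

Consider the moment when a skeleton $A$ is removed, and a live skeleton $A'$ that is $M$-linked with $A$ through $\Lambda$. At most $4\lambda$ edges leave the parts that meet $A$. One of the $M$ paths is therefore contained in such a part, and $A'$ meets that part. There are at most $\lambda^2$ such $A'$. Thus the pairs linked through $\Lambda$ can be oriented with out-degree at most $\lambda^2$.

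Now apply Lemma 22 with $\mathcal P$ the skeletons of each class in turn. It shows that the intersection graph of all skeletons has bounded degeneracy. As this is a string graph, it has an ordering as in Theorem 5(2).

Suppose that $A,A'$ intersect, or are linked through a skeleton that is not earlier than both. Then one of them is weakly 2-reachable from the other, and we orient the pair towards the earlier one. In the remaining case they are linked through a common earlier neighbour $\Lambda$, and we use the orientation constructed for $\Lambda$.

Each skeleton has boundedly many earlier neighbours, so all out-degrees are bounded. The graph of conflicts therefore has bounded chromatic number. ∎

### 5.2 Making the skeletons disjoint

We construct families $\mathcal P_0=\varnothing,\mathcal P_1,\dots,\mathcal P_q$ of pairwise disjoint subtrees of skeletons.

The *participants* of round $j$ are the members of $\mathcal P_{j-1}$, called *old*, and the skeletons of round $j$, called *new*. Two participants can meet only if one is old and the other new. By Lemma 22, we can order them so that each meets at most $D$ earlier participants. This ordering is chosen afresh in each round.

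From every participant, delete the vertices that it shares with earlier participants. Let $\mathcal P_j$ be the family of resulting components. Finally, let $T$ be a spanning tree of $H$ containing all members of $\mathcal P_q$.

A mesh is *clean* if no arc of a skeleton contained in it meets $n_3$ rows. In a clean mesh, the heights along such an arc differ by less than $n_3$.

**Lemma 24.** *For every $m$ there is an $m'$, depending only on $m$ and $t$, such that the following holds in any clean mesh with $n$ rows. Let $1+3n_3<a\le b<n-3n_3$. Suppose that a participant of round $j$ contains a path in the mesh that meets $m'$ columns and has heights in $[a,b]$. Then some member of $\mathcal P_j$ contains a path in the mesh that meets $m$ columns and has heights in $[a-3n_3,b+3n_3]$.*

*Proof.* Call the participant $P_0$. Among the columns met by its path, take $MD^3$ disjoint blocks of $6m+1$ consecutive columns. On the middle column of each block, mark a vertex of the path.

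From each mark, follow $P_0$ towards a mark in another block. By cleanness we cannot reach the top or the bottom of the mesh, so we meet $m$ columns before leaving the region of the block. Stop at that point.

If one of the resulting paths loses no vertex in round $j$, we are done. Otherwise, each contains a vertex of an earlier participant. In at least a $1/D$ fraction of the blocks, this is the same participant $P_1$. Keep these blocks, and move their marks to these vertices.

Repeat this step for $P_1$, and then for the resulting participant $P_2$. All paths stay in the regions of their blocks and within the required heights. If we never succeed, we obtain distinct participants $P_0,P_1,P_2,P_3$, alternately old and new, with at least $M$ blocks remaining.

For one $i\in\{1,2\}$, the participant $P_i$ is old. In each remaining block, its path starts on $P_{i-1}$ and contains a vertex of $P_{i+1}$. Hence the new skeletons $P_{i-1}$ and $P_{i+1}$ are $M$-linked through a skeleton containing $P_i$. This contradicts Lemma 23. ∎

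**Lemma 25.** *There are constants $n_4,m_4$ such that no $(n_4,m_4)$-mesh has all its columns in $T$.*

*Proof.* Consider such a mesh, with $n_4$ large and $m_4$ much larger. Cut it into many disjoint meshes with many columns each. If none of them were clean, restriction would contradict Lemma 21. So we may assume that the mesh is clean.

Put $h=(3q+1)n_3$. Choose two windows of $c+1$ consecutive rows, at distance more than $2h$ from each other and from the top and the bottom.

In a window, two rows lie on strings $x,y$ of the same colour. By Lemma 7(3), we may name them so that $y$ avoids $\widehat Y_x$. By Theorem 11(1), every column meets $\kappa_x$ between these two rows. So a single skeleton has a vertex on every column, at heights within the window.

Follow this skeleton from its vertex on the middle column towards its vertex on the first column. By cleanness, this gives a path in the mesh that meets about half the columns and stays within height $n_3$ of the window. Apply Lemma 24 to the round of this skeleton and to all later rounds. For any prescribed $m$, if there are enough columns, we obtain a path of $T$ that meets $m$ columns and stays within height $h$ of the window.

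Do this for the first window with $m$ large. Keep only the columns met by the resulting path, and do it again for the second window with $m=2$. We get two disjoint paths of $T$ that both meet the same two disjoint columns. Their union with these columns contains a cycle, which is impossible in $T$. ∎

### 5.3 Proofs of the main results

*Proof of Theorem 3.* By Lemma 25, Lemma 10(1) applies to every family of pairwise disjoint subtrees of $T$, with a constant $k$. ∎

*Proof of Theorem 1.* The twin-width of a graph is the maximum over its components, so we may consider the connected graph $G$ fixed above. On each string choose a vertex of $H$ that lies on no other string. Order the strings by the first visits to these vertices in a depth-first walk around $T$. By Theorem 4, it suffices to bound the size of grids in the resulting adjacency matrix.

Suppose that there is a $2K$-grid. Either its first $K$ row intervals precede its last $K$ column intervals, or its first $K$ column intervals precede its last $K$ row intervals. We thus obtain $2K$ pairwise disjoint intervals $I_1,\dots,I_K,I'_1,\dots,I'_K$ of strings, with an edge of $G$ between every $I_a$ and every $I'_b$.

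For each of these intervals $I$, let $T_I$ be the subtree traversed by the walk between the first visits corresponding to the first and last strings of $I$. It meets every string of $I$.

The walk visits each vertex at most five times. So the intersection graph of these subtrees is chordal with clique number at most 5, and is therefore 4-degenerate. By Ramsey's theorem, we can keep $K'$ intervals on each side whose subtrees are all pairwise disjoint, where $K'$ tends to infinity with $K$.

By Lemmas 25 and 10(1), these subtrees and the strings together form a $K_{k,k}$-free string graph, for a constant $k$. In this graph the sets $\{T_I\}\cup I$ are disjoint and have radius at most 1. Contracting them yields a graph containing $K_{K',K'}$. By Theorem 5(1), $K'$ is bounded, and hence so is $K$. ∎

*Proof of Corollary 2.* Deleting vertices and edges cannot create a grid, so the proof of Theorem 1 shows that item 1 implies item 2. Item 2 implies item 3 by [4], and item 3 implies item 4 by [5]. If item 1 fails, then $\mathcal D$ contains all bipartite graphs. It is then not monadically dependent, and FO model checking in it is $\mathsf{AW}[*]$-hard. ∎
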